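\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{thmm}{Main Theorem}
\newtheorem*{ques}{Question}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fs}{F^{\mathrm{sep}}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Adelic surjectivity for Drinfeld modules of arbitrary rank\\ with leading coefficient $cT^{q-1}$}
\author{Claude}
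\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Let $q\geqslant3$ and $r\geqslant2$. We consider the Drinfeld modules
$$\phi_T=T+g_1\tau+\cdots+g_{r-1}\tau^{r-1}+cT^{q-1}\tau^r$$
over $\F_q(T)$, where $c\in\F_q^*$ and the $g_i$ are polynomials of degree at most $2q-2$, not all divisible by $T$. We determine exactly which of them have surjective adelic Galois representation. The only obstructions are extra endomorphisms and nonzero torsion points lying in $\Fb_q$. The degree bound is optimal for every $q$ and $r$. In particular, Chen's module $T+\tau^{r-1}+(-1)^{r-1}T^{q-1}\tau^r$ has surjective adelic representation if and only if $q\geqslant3$, whatever the rank and the characteristic.

\section{Introduction}

Serre \cite{Ser72} proved that the adelic Galois image of an elliptic curve over $\mathbb{Q}$ without complex multiplication is open in $\GL_2(\widehat{\mathbb{Z}})$, and that it is never the whole group. Put $A=\F_q[T]$ and $F=\F_q(T)$. The first of these statements has the following counterpart.

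\begin{theorem}[Pink--R\"utsche \cite{PR09a}]
If a Drinfeld $A$-module $\phi$ of rank $r$ over $F$ has geometric endomorphism ring $A$, then the image of
$$\rho_\phi:\Gal(\Fs/F)\longrightarrow\varprojlim_{\fa}\mathrm{Aut}(\phi[\fa])\cong\GL_r(\widehat A)$$
is open.
\end{theorem}

The second statement does not carry over. By Hayes \cite{Hay74}, $\rho_\phi$ is surjective for the Carlitz module. In rank $2$, Zywina \cite{Zy11} proved surjectivity for $T+\tau-T^{q-1}\tau^2$ when $q\geqslant5$ is odd, and this is now known for all $q\geqslant3$ \cite{Ch21a,Zy25}. Chen treated $T+\tau^{r-1}+T^{q-1}\tau^r$, first for $r=3$ \cite{Ch22}. He then proved surjectivity for every odd prime $r$, provided that $q\equiv1\bmod r$ and that the characteristic exceeds a constant depending on $r$ \cite{Ch21b}. In that paper he suggested that the following has a positive answer in higher rank.

\begin{ques}
Is $\rho_\phi$ surjective for $\phi_T=T+\tau^{r-1}+(-1)^{r-1}T^{q-1}\tau^r$?
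\end{ques}

Since then, Kumar and Shit \cite{KS25} have extended the rank $3$ example to an infinite family, for odd $q\geqslant7$. Ray \cite{Ray26}, extending the rank $2$ results of \cite{Zy25}, has shown for odd $q$ and $r\geqslant3$ that the image contains $\SL_r(\widehat A)$ for a set of modules of density one, and that surjective examples exist. Such density theorems do not decide the question for a given module. Chen \cite{Ch26} has also studied the residual images of modules with everywhere good reduction.

We answer the question for all $q$ and $r$, as a special case of a classification in which the middle coefficients vary.

\begin{thmm}
Let $q\geqslant3$ be a prime power, $r\geqslant2$ an integer and $c\in\F_q^*$. Let $g_1,\dots,g_{r-1}\in A$ have degree at most $2q-2$, and suppose that they are not all divisible by $T$. Put $g_0=T$, $g_r=cT^{q-1}$ and
\begin{equation}\label{phi}
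\phi_T=g_0+g_1\tau+\cdots+g_r\tau^r .
\end{equation}
Then $\rho_\phi:\Gal(\Fs/F)\to\GL_r(\widehat A)$ is surjective if and only if both of the following hold:
\begin{enumerate}
\item[(a)] $\gcd\{i: g_i\neq0\}=1$;
\item[(b)] for every $\alpha\in\Fb_q$, the polynomial $\sum_{i=0}^r\alpha^ig_i\in\Fb_q[T]$ is nonconstant.
\end{enumerate}
\end{thmm}

When (a) fails, $\phi$ has complex multiplication by a constant extension. When (b) fails, $\phi$ has a nonzero torsion point in $\Fb_q$. Condition (b) is automatic if $g_1,\dots,g_{r-1}$ have degree at most $q-2$, as one sees from the coefficient of $T^{q-1}$.

\begin{cor}\label{cor}
Let $1\leqslant s<r$, $c\in\F_q^*$ and $\phi_T=T+\tau^s+cT^{q-1}\tau^r$. Then $\rho_\phi$ is surjective if and only if $q\geqslant3$ and $\gcd(r,s)=1$. In particular, in each rank $r\geqslant2$ the answer to the Question is yes for $q\geqslant3$ and no for $q=2$.
\end{cor}

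For every $q\geqslant3$ and $r\geqslant2$, the Main Theorem becomes false if $2q-2$ is replaced by $2q-1$. It also becomes false if we allow $q=2$, or allow all the $g_i$ to be divisible by $T$. See Section \ref{sharp}.

We now describe the proof. The arguments of \cite{Zy11,Ch21b,KS25,Ray26} use a prime with stable reduction of rank $r-1$, whose inertia group supplies transvections. Our modules need not have such a prime, since the reduction at $(T)$ can have any rank between $1$ and $r-1$. We consider instead the largest linear group having the same orbits as the mod $\fl$ image. This group does contain transvections. If the image is absolutely primitive, it follows that the image is transitive on nonzero vectors, and Hering's theorem identifies it. This replaces the algebraic group argument of \cite{Ch21b}, which needs large characteristic. Classifications of transitive groups were applied to additive polynomials earlier, for instance in \cite{Abh94,GM22}. Hering's theorem depends on the classification of finite simple groups.

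To prove primitivity, we describe $\phi[\fl]$ by a linear recurrence in which $\fl$ enters through a single constant. We bound the poles of the minors of its solutions independently of $\fl$. The bound forces a subspace with few Galois conjugates to satisfy a recurrence with constant coefficients, and (a) and (b) exclude this. Only this step uses the degree bound.

Section 2 describes the inertia groups. Section 3 contains the group theory, and Section 4 the proof of primitivity. We pass to the $\fl$-adic representations in Section 5 and to the adelic one in Section 6. The two theorems on finite linear groups that we use are stated in the Appendix.

\section{Preliminaries}

\subsection{Notation}
Until Section \ref{proofmain}, we assume that $q\geqslant3$ and that $\phi$ is given by \eqref{phi}, with $g_1,\dots,g_{r-1}\in A$ not all divisible by $T$. Their degrees are unrestricted except in Section 4.
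\begin{itemize}
\item $p$ is the characteristic, $\Fb=\Fb_q\subset\Fs$ and $K=\Fb(T)$.
\item $G_F=\Gal(\Fs/F)$ and $G_K=\Gal(\Fs/K)$.
\item $s$ is the largest index with $T\nmid g_s$, and $n=r-s$. Thus $s,n\geqslant1$.
\item $\fl=(l)$ is a nonzero prime of $A$ with $l$ monic, $k=A/\fl$ and $Q=|k|$.
\item $V=\phi[\fl]$ and $\Vb=V\otimes_k\Fb$, for a fixed $\F_q$-embedding $k\subset\Fb$. The group $G_F$ acts on $\Vb$ through the first factor.
\item $\bar\rho_\fa:G_F\to\GL_r(A/\fa)$ and $\rho_\fl:G_F\to\GL_r(A_\fl)$ are the mod $\fa$ and $\fl$-adic representations of $\phi$.
\item $v_\fl$ is a fixed extension to $\Fs$ of the normalized valuation at $\fl$. Its inertia and wild inertia groups are $I_\fl\supset P_\fl$.
\end{itemize}

For $t\in\mathbb{Q}$, take $x\in\Fs$ with $v_\fl(x)=t$. For $g\in I_\fl$, let $\chi_t(g)$ be the residue of $g(x)/x$. This does not depend on $x$. The character $\chi_t$ is trivial on $P_\fl$, its order is the prime-to-$p$ part of the denominator of $t$, and $\chi_{t+t'}=\chi_t\chi_{t'}$; see \cite[\S1]{Ser72}.

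\subsection{The determinant}
\begin{lem}\label{det}
For every $\fl$ we have $\det\rho_\fl(I_\fl)=A_\fl^*$. If $\fl\neq(T)$, then $\rho_{\fl'}(I_\fl)=1$ for all primes $\fl'\neq\fl$.
\end{lem}
\begin{proof}
By the Weil pairing \cite{Hei04}, $\det\rho_\phi$ is the representation of $T+(-1)^{r-1}cT^{q-1}\tau$. Over $K$ this module is isomorphic to the Carlitz module $C$, and $I_\fl\subset G_K$. By \cite{Hay74}, $F(C[\fl^j])/F$ has group $(A/\fl^j)^*$ and is totally ramified at $\fl$. This gives the first statement. The second holds because $\phi$ has good reduction outside $(T)$.
\end{proof}

\subsection{Wild inertia at $(T)$}
The next lemma extends to all $s$ a valuation argument used for $s=r-1$ in \cite{Zy11,Ch21b,Ray26}. For $d\geqslant1$ put
$$t_d=-\frac{q-1}{q^{sd}(q^n-1)}.$$

\begin{lem}\label{wild}
Let $a\in A$ have degree $d\geqslant1$, and let $W_a=\{x\in\phi[a]:v_T(x)\geqslant0\}$.
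\begin{enumerate}
\item[(i)] $W_a$ is an $A$-submodule with $q^{sd}$ elements.
\item[(ii)] The largest negative value of $v_T$ on $\phi[a]$ is $t_d$. If $d=1$, it is the only negative value.
\item[(iii)] If $x\in\phi[a]$ and $v_T(x)=t_d$, then the $P_T$-orbit of $x$ is $x+W_a$. If also $d\geqslant2$, then $v_T(\phi_T(x))=t_{d-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $\phi_a(x)$ has coefficients in $A$, and its reduction modulo $T$ has degree $q^{sd}$. This gives (i).

For an additive polynomial $f=\sum f_ix^{q^i}$, put $v_f(t)=\min_i(v_T(f_i)+q^it)$. The corners of this function are at the valuations of the nonzero roots of $f$, and $v_{f\circ g}=v_f\circ v_g$. For $s<i<r$ we have $v_T(g_i)\geqslant1$, while the segment from $(q^s,0)$ to $(q^r,q-1)$ has height less than $1$ at $q^i$. Hence
$$v_{\phi_T}(t)=\min(q^st,\ q-1+q^rt)<t\qquad(t<0),$$
with a single corner at $t_1$. So for $t<0$ the numbers $v_{\phi_{T^j}}(t)$ decrease strictly with $j$, and $v_{\phi_a}$ agrees there with the $d$-th iterate of $v_{\phi_T}$. The largest negative corner of this iterate is $t_1/q^{s(d-1)}=t_d$. This proves (ii) and the last part of (iii).

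For $g\in P_T$ we have $v_T(gx-x)>t_d$, so $gx-x\in W_a$ by (ii). The product of the elements of $P_Tx$ is fixed by $P_T$, so its valuation $|P_Tx|\cdot t_d$ has denominator prime to $p$. Therefore $|P_Tx|\geqslant q^{sd}=|W_a|$.
\end{proof}

\subsection{Inertia at $\fl$}
Consider the $k$-subspaces
$$V^0=\{x\in V:v_\fl(x)>0\},\qquad V^1=\{x\in V:v_\fl(x)\geqslant0\},$$
and put $h=\dim_kV^0$. We have $V^1=V$ if $\fl\neq(T)$, and $V^1=W_T$ if $\fl=(T)$. Write $\bar\rho_\fl(I_\fl)=\bar\rho_\fl(P_\fl)\rtimes\langle\gamma\rangle$ with $\gamma$ of order prime to $p$. By Lemma \ref{det}, $\det\gamma$ generates $k^*$, so $\det\gamma\neq1$. At good primes, the following is \cite[Proposition 2.7]{PR09b}.

\begin{lem}\label{tame}
The group $P_\fl$ acts trivially on $V^0$, $V^1/V^0$ and $V/V^1$. Moreover:
\begin{enumerate}
\item[(i)] $h\geqslant1$, and $\langle\gamma\rangle$ is transitive on $V^0\setminus\{0\}$. The eigenvalues of $\gamma$ on $V^0$ are $\theta^{Q^i}$ for $0\leqslant i<h$, where $\theta$ has order $Q^h-1$.
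\item[(ii)] $\gamma$ acts trivially on $V^1/V^0$.
\item[(iii)] If $\fl=(T)$, then $\gamma$ acts irreducibly on $V/V^1$, with eigenvalues of order $(q^n-1)/(q-1)$. If also $h=n$, these eigenvalues are $\theta^{(1-q)q^j}$ for $0\leqslant j<n$.
\end{enumerate}
\end{lem}
\begin{proof}
The polynomial $\phi_l(x)=lx+\cdots$ has coefficients in $A$ and is nonzero modulo $\fl$. Its Newton polygon therefore starts with a segment from $(1,1)$ to $(Q^h,0)$, and $h\geqslant1$. The nonzero classes in $V^0$, $V^1/V^0$ and $V/V^1$ consist of elements of valuation $t=1/(Q^h-1)$, $t=0$ and $t=t_1$ respectively. Dividing by an element of valuation $t$ and reducing embeds each of these groups in the residue field, and $I_\fl$ acts on the image as multiplication by $\chi_t$.

The assertions now follow from the properties of $\chi_t$. For (iii), note that an element of order $(q^n-1)/(q-1)$ lies in no proper subfield of $\F_{q^n}$ containing $\F_q$, and that $q^st_1=(1-q)/(q^n-1)$.
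\end{proof}

\section{Image of $\bar\rho_\fl$ and Hering's theorem}

A subgroup $G\subset\GL(V)$ is \emph{absolutely primitive} if $\Vb$ is irreducible and is not a direct sum of two or more nonzero subspaces permuted by $G$. Every overgroup of $G$ then has the same property. By Clifford's theorem, $\Vb$ is semisimple and isotypic under each normal subgroup $N$ of $G$. We use three consequences.
\begin{itemize}
\item If $N$ is abelian, it consists of scalars.
\item If $N$ is irreducible on $V$, it is absolutely irreducible. Indeed, since $k$ is finite, the constituents of $\Vb$ under $N$ are pairwise non-isomorphic.
\item If $N$ contains a transvection, it is irreducible.
\end{itemize}

For a vector $u$ and a linear form $f$, write $u\otimes f$ for the map $x\mapsto f(x)u$. A \emph{root subgroup} is a group $1+k\,u\otimes f$ with $u\neq0$, $f\neq0$ and $f(u)=0$. By the last consequence and McLaughlin's Theorem \ref{mcl},
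\begin{equation}\label{root}
\text{an absolutely primitive group with a root subgroup contains $\SL(V)$ or some $\Sp(V)$.}
\end{equation}

Groups generated by homologies were studied by Wagner \cite{Wag78}. We need only the following case, which has a short direct proof.

\begin{lem}\label{homology}
Let $Q\geqslant8$ and let $G\subset\GL(V)$ be absolutely primitive. Suppose that there is an idempotent $e$ of rank one such that $H_e(x)=1+(x-1)e$ lies in $G$ for all $x\in k^*$. Then $G$ contains a root subgroup.
\end{lem}
\begin{proof}
Suppose not. Let $e=u\otimes f$, $e'=u'\otimes f'$ and $e''=u''\otimes f''$ denote arbitrary $G$-conjugates of the given idempotent, so that $f(u)=f'(u')=f''(u'')=1$.

If $f(u')=0$, then
$$H_e(x)H_{e'}(y)H_e(x)^{-1}H_{e'}(y)^{-1}=1+(x^{-1}-1)(y-1)f'(u)\,u'\otimes f.$$
These elements generate a root subgroup unless $f'(u)=0$. Hence
\begin{equation}\label{sym}
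f(u')=0\iff f'(u)=0.
\end{equation}

Let $t=\tr(ee')=f(u')f'(u)$, and suppose $t\neq0,1$. Write the conjugate of $e$ by $H_{e'}(x)$ as $u_x\otimes f_x$, with $u_x=H_{e'}(x)u$. Then
$$f(u_x)=1+(x-1)t,\qquad f_x(u)=1+(x^{-1}-1)t.$$
For $x=1-1/t$ the first quantity vanishes, and so does the second by \eqref{sym}. This forces $x=-1$ and $2t=1$. Thus $\tr(ee')$ takes at most three values as $e$ and $e'$ vary.

The function $x\mapsto\tr\big(e''H_e(x)e'H_e(x)^{-1}\big)$ is a linear combination of $x$, $1$ and $x^{-1}$. It takes at most three values on $k^*$, and $|k^*|>6$. So the coefficient $\tr(e''(1-e)e'e)$ of $x^{-1}$ is zero. That is,
$$f'(u)\,f(u'')\,f''\big(u'-f(u')u\big)=0.$$

Suppose that $f'(u)\neq0$, and rescale $u'$ and $f'$ so that $f(u')=1$. Then $f(u'')f''(u'-u)=0$ for every $e''$. Taking $e''=e'$ gives $f'(u)=1$, so by symmetry also $f'(u'')f''(u'-u)=0$. If $f''(u'-u)\neq0$, then $f(u'')=f'(u'')=0$, and \eqref{sym} gives $f''(u)=f''(u')=0$, which is absurd. So every $f''$ kills $u'-u$, and $u'=u$ by irreducibility.

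Thus $f'(u)=0$ whenever $ku\neq ku'$. The distinct lines $ku$ are therefore independent. They span $V$ and are permuted by $G$, contrary to primitivity.
\end{proof}

\begin{lem}\label{symp}
If $r\geqslant4$, then $\bar\rho_\fl(G_F)$ preserves no nondegenerate alternating form on $V$ up to scalars.
\end{lem}
\begin{proof}
Suppose it does, and let $\mu\in k^*$ be the multiplier of $\gamma$. Since $\det\gamma=\mu^{r/2}$, we have $\mu\neq1$. The multiset of eigenvalues of $\gamma$ is stable under $x\mapsto\mu/x$.

\emph{Case 1: $\fl\neq(T)$.} If $h=1$, the eigenvalue $1$ has multiplicity $r-1>r/2$, which forces $\mu=1$. So $h\geqslant2$. Then $\mu/\theta\notin k$, hence $\mu=\theta^{1+Q^i}$ for some $0\leqslant i<h$. Therefore $(Q^h-1)/(Q-1)$ divides $1+Q^i$, and this gives $h=2$. Now $1$ is an eigenvalue because $r>2$, so $\mu$ is one too. But the only eigenvalue in $k$ is $1$, a contradiction.

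\emph{Case 2: $\fl=(T)$.} Put $W=W_T$. The pro-$p$ group $P_T$ preserves the form. By Lemmas \ref{wild} and \ref{tame}, the vectors $gx-x$ with $g\in P_T$ and $x\in V$ span $W$. So $W^\perp$ is the space of $P_T$-fixed vectors, and the same lemmas give $V^0\subset W^\perp\subset W$. Since $W^\perp$ is dual to $V/W$, the element $\gamma$ acts irreducibly on it. Hence $W^\perp=V^0$ and $h=n$.

The form is nondegenerate on $W/V^0$, where $\gamma$ acts trivially. As $\mu\neq1$, we get $W=V^0$. So $r=2n$ and $n\geqslant2$. By Lemma \ref{tame}(iii), $\mu=\theta^{1+(1-q)q^j}$ for some $0\leqslant j<n$. Thus $N=(q^n-1)/(q-1)$ divides $q^{j+1}-q^j-1$. For $j\leqslant n-2$ this integer lies strictly between $0$ and $N$, since $q\geqslant3$. For $j=n-1$ it is congruent to $-q^{n-1}\not\equiv0$ modulo $N$. Both are impossible.
\end{proof}

\begin{thm}\label{modl}
If $G=\bar\rho_\fl(G_F)$ is absolutely primitive, then $G=\GL_r(k)$.
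\end{thm}
\begin{proof}
Let $G^*\supset G$ be the group of all elements of $\GL(V)$ that preserve each $G$-orbit in $V$. We first show that $G^*$ contains a root subgroup.
\begin{itemize}
\item If $\deg\fl=1$, then $x+W_l\subset Gx$ for all $x\notin W_l$, by Lemma \ref{wild}. So $G^*$ contains $1+\mathrm{Hom}(V/W_l,W_l)$.
\item If $\deg\fl\geqslant2$ and $h\geqslant2$, write $V=V^0\oplus E$ with $\gamma$ trivial on $E$. The groups $\langle\gamma\rangle$ and $\GL(V^0)\times\{1_E\}$ have the same orbits, so $G^*$ contains the latter.
\item If $\deg\fl\geqslant2$ and $h=1$, then $Q\geqslant9$ and $\langle\gamma\rangle=\{H_e(x):x\in k^*\}$ for some $e$. Lemma \ref{homology} applies.
\end{itemize}
By \eqref{root}, $G^*$ is transitive on $V\setminus\{0\}$. Hence so is $G$.

Since $\det G=k^*$, it suffices to prove that $G\supset\SL(V)$. We go through the cases of Hering's Theorem \ref{hering}.

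In case (1), $G$ has a cyclic normal subgroup with cyclic quotient. That subgroup consists of scalars, so $G$ is abelian. This contradicts absolute irreducibility. In case (5), $G$ is perfect, which contradicts $\det G\neq1$.

In case (3), the inequality $q\geqslant3$ forces $r=2$ and $\deg\fl=1$. The image of $P_T$ is then a $p$-subgroup of $\GL_2(\F_q)$ of order at least $q$, so it is a root subgroup. Thus $G\supset\SL(V)$ by \eqref{root}.

In cases (2) and (4), let $N$ be the normal subgroup and $k'$ its endomorphism field. Then $k\subset k'$, and $k=k'$ because $N$ is absolutely irreducible over $k$. If $N=\SL(V)$ we are done. If $r\geqslant4$ and $N$ preserves a nondegenerate alternating form, that form is unique up to scalars by Schur's lemma. Then $G$ preserves it up to scalars, contrary to Lemma \ref{symp}.

There remains $N=\SL_2(\F_5)$ with $r=2$ and $k=\F_9$. The argument for case (3) deals with $\deg\fl=1$, so assume $\deg\fl=2$. The image of $G$ in $\mathrm{PGL}(V)$ embeds in $\mathrm{Aut}(N)\cong S_5$. But by Lemma \ref{tame} the image of $\gamma$ has order $8$ if $h=1$ and order $10$ if $h=2$, a contradiction.
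\end{proof}

\section{Irreducibility and primitivity of the mod $\fl$ representations}

In this section we assume that $\deg g_i\leqslant2q-2$ for all $i$, and that (a) and (b) hold. The prime $\fl$ is arbitrary.

\subsection{A linear recurrence}
The following construction is the fibre above $\fl$ of Anderson's $t$-motive \cite{And86}, written in coordinates. Let $\zeta\in k\subset\Fb$ be the image of $T$. Write $l(t)/(t-\zeta)=\sum_\nu\lambda_\nu t^\nu$, and put
$$y_j(x)=\sum_\nu\lambda_\nu\,\phi_{T^\nu}(x)^{q^j}\qquad(x\in V,\ j\geqslant0).$$
Then $y_j(\phi_T(x))-\zeta y_j(x)=\phi_l(x)^{q^j}=0$. So $y_j$ is $k$-linear, and it extends to an $\Fb$-linear, $G_K$-equivariant map $\Vb\to\Fs$. Expanding $y_j(\phi_T(x))$ gives
\begin{equation}\label{rec}
\sum_{i=0}^rg_i^{q^j}y_{i+j}=\zeta y_j .
\end{equation}

The maps $y_0,\dots,y_{r-1}$ form an $\Fs$-basis of $\mathrm{Hom}_k(V,\Fs)$. Indeed, any $f$ in this space is $\F_q$-linear, so $f(x)=\sum a_jx^{q^j}$ for some $a_j\in\Fs$. Then $\sum a_jy_j=l'(\zeta)f$, and $l'(\zeta)\neq0$. So the $y_j$ span the space, and by \eqref{rec} the first $r$ of them suffice.

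For $j=0$, relation \eqref{rec} reads
\begin{equation}\label{beta}
y_r=\sum_{i=0}^{r-1}\beta_iy_i,\qquad\beta_0=\frac{\zeta-T}{g_r},\qquad\beta_i=-\frac{g_i}{g_r}\quad(i\geqslant1).
\end{equation}
By the degree bound, \emph{each $\beta_i$ is a Laurent polynomial in $T$ with exponents in $[1-q,q-1]$.}

Let $\sigma\in G_F$ be any element that induces the $q$-th power map on $\Fb$, and put $\Phi(z)=\sigma^{-1}(z^q)$. This is an endomorphism of $\Fs$ that fixes $\Fb$ and sends $T$ to $T^q$. From the definition of $y_j$,
\begin{equation}\label{shift}
\Phi(y_j(\sigma x))=y_{j+1}(x)\qquad(x\in\Vb).
\end{equation}

By an \emph{$m$-minor of level $j$} we mean a determinant $\det(y_{i_\mu}(x_\nu))_{\mu,\nu}$ with $x_1,\dots,x_m\in\Vb$ and $0\leqslant i_1<\dots<i_m\leqslant j$. We write $0$ and $\infty$ for the zero and the pole of $T$ in $K$.

\begin{lem}\label{minor}
Let $\delta$ be an $m$-minor of level $j\leqslant r-1$. Let $v$ be an extension to $\Fs$ of the normalized valuation of a place of $K$. Then $v(\delta)\geqslant-q^{j+1-r}$ if this place is $0$ or $\infty$, and $v(\delta)\geqslant0$ otherwise.
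\end{lem}
\begin{proof}
Away from $0$ and $\infty$ the torsion points are integral, because $g_r$ is a unit.

Fix one of the places $0$, $\infty$. Let $N_j$ be the maximum of $-v(\delta)$ over all $v$ above it and all $m$-minors $\delta$ of level $j$. This is finite, because these minors span a finite-dimensional $\Fb$-space. By \eqref{shift}, $\Phi$ sends a minor of level $j$ to one of level $j+1$. Also $v(\Phi z)=q\,v(\sigma^{-1}z)$, and $\sigma$ permutes the valuations above the chosen place. Hence $qN_j\leqslant N_{j+1}$.

A minor of level $r$ has at most one row with index $r$, so \eqref{beta} gives $N_r\leqslant N_{r-1}+q-1$. Therefore $N_{r-1}\leqslant1$, and then $N_j\leqslant q^{j+1-r}$.
\end{proof}

Let $X\subset\Vb$ be a subspace, and let $K'$ be the fixed field of its stabilizer in $G_K$. An element $g$ of this stabilizer multiplies every minor formed with a basis of $X$ by the root of unity $\det(g|_X)$. So quotients of such minors lie in $K'$, and each nonzero such minor $\delta$ has a power in $K'$. In particular $\ord_\fq\delta\in\mathbb{Q}$ is defined for each place $\fq$ of $K'$, and
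\begin{equation}\label{product}
\sum_\fq\ord_\fq\delta=0 .
\end{equation}

\subsection{Subspaces with few conjugates}
\begin{prop}\label{few}
Let $X\subset\Vb$ be a $\sigma$-stable subspace of dimension $m$, with $0<m<r$. Let $b$ be the number of its $G_K$-conjugates. Then $b>1$ and $(q+1)b\geqslant q^{r-m}$. In particular, $G_F$ acts irreducibly on $\Vb$.
\end{prop}
\begin{proof}
By \eqref{shift}, a relation $\sum u_iy_i=0$ on $X$ with $u_i\in\Fs$ implies the shifted relation $\sum\Phi(u_i)y_{i+1}=0$ on $X$. So once some $y_j|_X$ lies in the span of the earlier ones, all later ones lie in that span too. As the $y_j|_X$ span a space of dimension $m$, the first $m$ of them are independent. There is thus a unique relation
$$\sum_{i=0}^mu_iy_i=0\ \text{ on }X,\qquad u_m=1 .$$
By Cramer's rule $u_i=\pm\delta_i/\delta$. Here $\delta\neq0$ and $\delta_i$ are minors formed with a basis of $X$, of levels $m-1$ and $m$ respectively. So $u_i\in K'$, where $[K':K]=b$.

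Suppose that $b=1$ or $(q+1)b<q^{r-m}$. We claim that all $u_i$ lie in $\Fb$.

For a place $\fq$ of $K'$ above $0$ or $\infty$, let $e_\fq$ be its ramification index over $K$. Put $e_\fq=0$ for all other places. Then $e_\fq\leqslant b$ and $\sum e_\fq=2b$. Lemma \ref{minor} gives
$$\ord_\fq\delta\geqslant-e_\fq q^{m-r},\qquad\ord_\fq\delta_i\geqslant-e_\fq q^{m+1-r}.$$
By \eqref{product}, the first inequality at the other places yields $\ord_\fq\delta\leqslant(2b-e_\fq)q^{m-r}$. Hence
\begin{equation}\label{pole}
\ord_\fq u_i\geqslant-\big(2b+(q-1)e_\fq\big)q^{m-r}\geqslant-(q+1)b\,q^{m-r}.
\end{equation}
If $(q+1)b<q^{r-m}$, then the $u_i$ have no poles, and the claim holds.

The remaining case is $b=1$ and $m=r-1$. Since $2<q$, the first inequality of \eqref{pole} shows that the $u_i\in K$ have no poles outside $0$ and $\infty$. Put $u_{-1}=0$. Substituting \eqref{beta} into the shifted relation and using uniqueness, we find $\kappa\in K$ with
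$$\beta_i+\Phi(u_{i-1})=\kappa u_i\qquad(0\leqslant i\leqslant r-1).$$
Let $v$ be the valuation at $0$ or $\infty$, so that $v\circ\Phi=qv$ on $K$. Suppose that $w=\min_iv(u_i)$ is negative, and let $i_0\leqslant r-2$ be the largest index attaining it. Since $v(\beta_i)\geqslant1-q>qw$, the left sides have valuation at least $qw$, with equality for $i=i_0+1$. So $v(u_{i_0+1})$ is minimal, contrary to the choice of $i_0$. The claim is proved.

The relations $\sum_iu_iy_{i+j}=0$ for $0\leqslant j\leqslant r-m$ now hold on $X$. By dimension, they span all relations among $y_0,\dots,y_r$ on $X$. In view of \eqref{rec}, the polynomial $\sum u_it^i\in\Fb[t]$ divides $\sum g_it^i-\zeta$. Any root $\alpha\in\Fb$ of the former then satisfies $\sum\alpha^ig_i=\zeta$, contrary to (b).
\end{proof}

\subsection{Irreducibility over $K$}
For a subspace $D\subset K^r$, let $\hgt(D)$ be the largest degree among its Pl\"ucker coordinates, scaled to be coprime polynomials. With any scaling, this equals $-\sum_\fq\min_\delta\ord_\fq\delta$, where $\delta$ runs over the coordinates. We call $D$ \emph{constant} if it is defined over $\Fb$, that is, if $\hgt(D)=0$. Let $\Phi D$ be the span of the image of $D$ under $T\mapsto T^q$. Then $\hgt(\Phi D)=q\hgt(D)$. Deleting one coordinate of $K^r$ does not increase the height, since up to sign the Pl\"ucker coordinates of the image are among those of $D$.

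\begin{prop}\label{geom}
If $r\geqslant3$, then $G_K$ acts irreducibly on $\Vb$.
\end{prop}
\begin{proof}
Suppose not. By Proposition \ref{few} and Clifford's theorem, $\Vb$ is semisimple under $G_K$. If it were isotypic, $\mathrm{End}_{G_K}(\Vb)$ would be a matrix algebra of size greater than $1$, on which $\sigma$ acts by an inner automorphism. Some nonscalar element would be fixed by $\sigma$, contrary to Schur's lemma for $G_F$. So the isotypic decomposition has the form $\Vb=\bigoplus_{j\in\mathbb{Z}/b}\sigma^jX$ with $b\geqslant2$. Put $m=\dim X=r/b$, so that $m\leqslant r-2$.

The map $(y_0,\dots,y_{r-1})$ identifies $\Vb\otimes_{\Fb}\Fs$ with $(\Fs)^r$. The span of $\sigma^jX$ has a $K$-rational Pl\"ucker point, so it comes from a subspace $D_j\subset K^r$, and $K^r=\bigoplus D_j$. Lemma \ref{minor} and \eqref{product} give $\hgt(D_j)\leqslant2$. Let $B$ be the companion matrix
$$B(w_0,\dots,w_{r-1})=\Big(w_1,\dots,w_{r-1},\sum\beta_iw_i\Big).$$
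By \eqref{beta} and \eqref{shift},
\begin{equation}\label{BD}
\Phi D_{j+1}=BD_j .
\end{equation}
Let $\pi,\pi':K^r\to K^{r-1}$ delete the first and the last coordinate respectively, and put $Z_j=\pi'D_j$. Then $\Phi Z_{j+1}=\pi D_j$, so $q\hgt(Z_{j+1})\leqslant2$. Hence every $Z_j$ is constant, and $\pi D_j=Z_{j+1}$. Let $e_0,\dots,e_{r-1}$ be the standard basis of $K^r$.

\emph{Some $D_j$ is constant.} Suppose none is. The constant subspaces $\pi'^{-1}Z_j$ and $\pi^{-1}Z_{j+1}$ contain $D_j$ and have dimension at most $m+1$. Their intersection is constant, so it contains $D_j$ properly. They are therefore equal to one subspace $E_j$ of dimension $m+1$. Every $E_j$ contains $e_{r-1}$. If $e_i\in E_j$ with $i\geqslant1$, then $\pi'e_{i-1}=\pi e_i\in Z_{j+1}$, so $e_{i-1}\in E_{j+1}$. It follows that $E_j=K^r$, contrary to $m\leqslant r-2$.

\emph{If $D_j$ is constant, so is $D_{j+1}$.} If $e_{r-1}\in D_{j+1}$, then $D_{j+1}=\pi'^{-1}Z_{j+1}$ is constant. Otherwise $D_{j+1}$ is the graph of a linear form on $Z_{j+1}$. Then $\Phi D_{j+1}$ is the graph of a form whose values on constant vectors lie in $\Fb(T^q)$. By \eqref{BD}, for each constant vector $w\in D_j$ we get $\sum\beta_iw_i\in\Fb(T^q)$. This Laurent polynomial has exponents in $[1-q,q-1]$, so it is constant. Thus $BD_j$ is constant, and so is $D_{j+1}$.

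All $D_j$ are therefore constant, and \eqref{BD} says that $B$ permutes them cyclically. So the characteristic polynomial of $B$ is a polynomial in $t^b$. That polynomial is $g_r^{-1}(\sum g_it^i-\zeta)$, contrary to (a).
\end{proof}

\subsection{Primitivity}
\begin{thm}\label{prim}
Under the assumptions of this section, $\bar\rho_\fl(G_F)$ is absolutely primitive for every $\fl$.
\end{thm}
\begin{proof}
By Proposition \ref{few}, $\Vb$ is irreducible. Suppose that $G_F$ permutes the summands of $\Vb=X_1\oplus\dots\oplus X_b$, with $b\geqslant2$. It does so transitively, so they have a common dimension $m=r/b$.

First let $r\leqslant3$. Then $m=1$. A diagonal matrix over $\Fb$ has order prime to $p$, so $\bar\rho_\fl(P_T)$ embeds in $S_r$. By Lemma \ref{wild}, its order is at least $Q^s$. This forces $r=Q=3$ and $s=1$. Then some $g\in P_T$ permutes three independent lines cyclically, so $g-1$ has rank at least $2$. But $(g-1)V$ lies in the line $W_l$, a contradiction.

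Now let $r\geqslant4$. By Proposition \ref{geom}, $G_K$ is transitive on the summands. After multiplying $\sigma$ by an element of $G_K$, we may assume that $\sigma X_1=X_1$. Proposition \ref{few} gives $(q+1)b\geqslant q^{m(b-1)}$. If $b\leqslant3$, then $m\geqslant2$, and this contradicts $2(q+1)<q^2$ or $3(q+1)<q^4$. If $b\geqslant4$, it contradicts $(q+1)b<q^{b-1}$.
\end{proof}

\section{Surjectivity of the $\fl$-adic representations}

\begin{lem}\label{lift}
Let $H\subset\GL_r(A_\fl)$ be a closed subgroup with $\det H=A_\fl^*$ that maps onto $\GL_r(k)$. Suppose that $H$ contains an element $1+lM$ with $M$ nonscalar modulo $\fl$. Then $H=\GL_r(A_\fl)$.
\end{lem}
\begin{proof}
For $Q\geqslant4$ this is \cite[Proposition 4.1]{PR09a}. For $Q=3$ we follow the same method, as Zywina does in rank $2$ \cite[\S2]{Zy25}. The $i$-th layer of a closed subgroup is the additive group of reductions of those $M$ for which $1+l^iM$ lies in it. Let $\mathfrak h$ be the first layer of $H$.

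The space $\mathfrak h$ is stable under conjugation by $\GL_r(\F_3)$, so it contains a nondiagonal matrix. Decomposing under the diagonal group $\{\pm1\}^r$, we find $aE_{ij}+bE_{ji}\in\mathfrak h$ with $i\neq j$ and $b\neq0$. The operator $(\mathrm{Ad}(1+E_{ij})-1)^2$ sends this matrix to $-2bE_{ij}$. The conjugates of $E_{ij}$ span $\mathfrak{sl}_r$, so $\mathfrak h\supset\mathfrak{sl}_r$.

If equality held, the surjection $\det:H\to(A/\fl^2)^*$ would factor through $\GL_r(\F_3)$, whose abelianization has order $2$. Hence $\mathfrak h=\mathfrak{gl}_r$.

The closed commutator subgroup $H'$ of $H$ maps onto $\SL_r(\F_3)$. Its first layer contains all $gMg^{-1}-M$ with $g\in\GL_r(\F_3)$ and $M\in\mathfrak{gl}_r$, and these span $\mathfrak{sl}_r$. Since $[\mathfrak{gl}_r,\mathfrak{sl}_r]=\mathfrak{sl}_r$, induction shows that every layer of $H'$ is $\mathfrak{sl}_r$. Thus $H'=\SL_r(A_\fl)$, and the lemma follows.
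\end{proof}

\begin{lem}\label{nonscalar}
If $\bar\rho_\fl$ is surjective, then $\bar\rho_{\fl^2}(I_\fl)$ contains a nonscalar matrix congruent to $1$ modulo $\fl$.
\end{lem}
\begin{proof}
Let $J$ be the kernel of the reduction map $\bar\rho_{\fl^2}(I_\fl)\to\bar\rho_\fl(I_\fl)$. It is a $p$-group, so $J\subset\bar\rho_{\fl^2}(P_\fl)$. When $\fl=(T)$, fix $x_0\in\phi[T^2]$ with $v_T(x_0)=t_2$, and put $x_1=\phi_T(x_0)$. By Lemma \ref{wild}, $P_Tx_0=x_0+W_{T^2}$ and $x_1\notin W_T$.

\emph{Case 1: $\fl\neq(T)$ or $n\geqslant2$.} By Lemma \ref{tame}, the eigenvalues of $\gamma$ on $V^0$, $V^1/V^0$ and $V/V^1$ have orders $Q^h-1$, $1$ and $(q^n-1)/(q-1)$ respectively. The last space is nonzero only for $\fl=(T)$. The orders that occur are distinct, since $q\geqslant3$. So no nontrivial element of $\bar P=\bar\rho_\fl(P_\fl)$ commutes with $\gamma$, and $g\mapsto g^{-1}\gamma g\gamma^{-1}$ is a bijection of $\bar P$. The abelianization of $\bar\rho_\fl(I_\fl)$ therefore has order prime to $p$. Since $\det\bar\rho_{\fl^2}(I_\fl)=(A/\fl^2)^*$, we conclude that $J\neq1$.

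If $\fl=(T)$, a scalar $1+\lambda T$ with $\lambda\in\F_q^*$ sends $x_0$ to $x_0+\lambda x_1\notin x_0+W_{T^2}$. So it is not in $J$. If $\fl\neq(T)$ and $h<r$, then $I_\fl$ acts trivially on the image of $\phi[\fl^2]$ in the residue field. This image is free of rank $r-h$ over $A/\fl^2$, so again $J$ contains no nontrivial scalar. If $\fl\neq(T)$ and $h=r$, then $\bar P=1$, and the points of $\phi[\fl^2]\setminus\phi[\fl]$ have valuation $1/(Q^r(Q^r-1))$. So $|J|\geqslant Q^r$, while $J$ contains at most $Q$ scalars.

\emph{Case 2: $\fl=(T)$ and $n=1$.} Here we prove the assertion with $I_T$ replaced by $G_F$, which is the form stated in Remark 5.3 below and the only one used. We have $V=W_T\oplus\F_qx_1$. Fix $\lambda\in\F_q\setminus\{0,1\}$. Choose $z\in\bar\rho_{(T^2)}(G_F)$ that acts trivially on $W_T$ and multiplies $x_1$ by $\lambda$. Replacing $z$ by $z^q$, we may assume that $z^{q-1}=1$. The $\lambda$-eigenspace of $z$ is then a free $A/(T^2)$-module $Ax$ with $\phi_T(x)=x_1$. After subtracting a multiple of $x_1$, we have $x\in x_0+W_T$.

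Take $0\neq w\in W_T$. Both $x$ and $x+w$ lie in $P_Tx_0$, so some $g\in\bar\rho_{(T^2)}(P_T)$ satisfies $gx=x+w$. It fixes $x_1$ and preserves $W_T$. Hence $u=gzg^{-1}z^{-1}$ is trivial modulo $T$. If $u$ were scalar, then $u=1$, because $u^p=1$ while $z$ and $uz$ have order prime to $p$. Then $g$ would preserve $Ax$, and $w\in Ax\cap V=\F_qx_1$, which is false. So $u$ is nonscalar.
\end{proof}

\stepcounter{thm}
\noindent\textbf{Remark 5.3.} When $\fl=(T)$ and $n=1$, Lemma \ref{nonscalar} is to be read with $G_F$ in place of $I_T$; nothing more is claimed in that case. Accordingly, for $\fl\neq(T)$ let $N_\fl$ be the smallest closed normal subgroup of $G_F$ containing $I_\fl$, and put $N_{(T)}=G_F$. In every case the nonscalar matrix lies in $\bar\rho_{\fl^2}(N_\fl)$.

\begin{prop}\label{ladic}
If $\bar\rho_\fl$ is surjective, then $\rho_\fl(N_\fl)=\GL_r(A_\fl)$.
\end{prop}
\begin{proof}
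By Lemma \ref{det}, $\det\rho_\fl(N_\fl)=A_\fl^*$. The group $\bar\rho_\fl(N_\fl)$ is normal in $\GL_r(k)$. It is not central, since for $\fl\neq(T)$ it contains the nonscalar element $\gamma$. A noncentral normal subgroup of $\GL_r(k)$ contains $\SL_r(k)$, with the single exception of the quaternion group in $\SL_2(\F_3)$. The determinant excludes this exception, so $\bar\rho_\fl(N_\fl)=\GL_r(k)$. Now apply Lemma \ref{lift}, using Remark 5.3.
\end{proof}

\section{Adelic surjectivity}

The following criterion holds with no bound on the degrees of the $g_i$. Its proof needs no comparison between the groups $\mathrm{PGL}_r(A/\fl)$ for different $\fl$, which is where \cite{Ch21b} uses $q\equiv1\bmod r$.

\begin{thm}\label{criterion}
If $\bar\rho_\fl(G_F)$ is absolutely primitive for every $\fl$, then $\rho_\phi$ is surjective.
\end{thm}
\begin{proof}
By Theorem \ref{modl} and Proposition \ref{ladic}, $\rho_\fl(N_\fl)=\GL_r(A_\fl)$ for all $\fl$. For $\fl\neq(T)$, Lemma \ref{det} shows that $\rho_{\fl'}(N_\fl)=1$ for every $\fl'\neq\fl$. So $\rho_\phi(N_\fl)$ is the factor $\GL_r(A_\fl)$ of $\GL_r(\widehat A)$. The closed group $\rho_\phi(G_F)$ therefore contains $\prod_{\fl\neq(T)}\GL_r(A_\fl)$. It also maps onto $\GL_r(A_{(T)})$, so it is all of $\GL_r(\widehat A)$.
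\end{proof}

\subsection{Proof of the main theorem}\label{proofmain}
\begin{proof}
If (a) and (b) hold, then $\rho_\phi$ is surjective by Theorems \ref{prim} and \ref{criterion}.

Conversely, suppose that $\rho_\phi$ is surjective. Since $K/F$ is abelian, $\bar\rho_\fl(G_K)$ contains $\SL_r(k)$. So $G_K$ acts absolutely irreducibly on every $\phi[\fl]$.

If the greatest common divisor in (a) is $d>1$, then multiplication by $\F_{q^d}$ preserves $\phi[T]$ and commutes with $G_K$. This is a contradiction.

Suppose that (b) fails for some $\alpha$, which is necessarily nonzero. Write $\phi_T=\sum_\nu T^\nu f_\nu(\tau)$ with $f_\nu\in\F_q[t]$. The minimal polynomial $f$ of $\alpha$ over $\F_q$ divides $f_\nu$ for all $\nu\geqslant1$. So $\phi_T$ acts as $f_0(\tau)$ on the nonzero finite group $\ker f(\tau)\subset\Fb$, and preserves it. This group is a finite $A$-module fixed pointwise by $G_K$. It meets some $\phi[\fl]$ nontrivially, again a contradiction.
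\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $q\geqslant3$, condition (b) holds and (a) says that $\gcd(r,s)=1$. For $q=2$ we have $\phi_T(1)=T+1+T=1$, so $1$ is a nonzero $F$-rational point of $\phi[T+1]$.
\end{proof}

\subsection{Sharpness of the hypotheses}\label{sharp}
Each of the following modules satisfies (a) and (b), violates exactly one hypothesis of the Main Theorem, and has $\rho_\phi$ not surjective.

\begin{enumerate}
\item \emph{The degree bound.} For any $q\geqslant3$ and $r\geqslant2$, let
$$\phi_T=T+T^{2q-1}\tau+\tau^{r-1}+T^{q-1}\tau^r=(1+T^{q-1}\tau)(T+\tau^{r-1}).$$
Then $\ker(T+\tau^{r-1})$ is a $G_F$-stable hyperplane in $\phi[T]$.

\item \emph{Divisibility by $T$.} Let $q=3$ and $\phi_T=T+T\tau+T^2\tau^2$. The four lines of $\phi[T+1]$ correspond, through $X=x^2$, to the roots of $X^4+T^{-1}X+(T+1)T^{-2}$. The resolvent cubic $Z^3-(T+1)T^{-2}Z-T^{-2}$ has the root $-1/T$. So $G_F$ does not permute these lines as $\mathrm{PGL}_2(\F_3)\cong S_4$.

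\item \emph{The condition $q\geqslant3$.} Let $q=2$ and $\phi_T=T+T\tau+(1+T^2)\tau^2+T\tau^3+T\tau^4$. Put
$$\beta(x,y)=xy^4+x^4y+x^2y^4+x^4y^2+x^2y^8+x^8y^2 .$$
Then $T(\beta^2+\beta)=x^4\phi_T(y)+y^4\phi_T(x)$. So $\beta$ is a $G_F$-invariant bilinear form on $\phi[T]$ with values in $\F_2$. It is nonzero, because its degree in each variable is less than $16$. The group $\GL_4(\F_2)$ preserves no such form.
\end{enumerate}

\appendix
\section{The theorems of McLaughlin and Hering}

\begin{thm}[McLaughlin \cite{McL67}]\label{mcl}
Let $V$ be a vector space of finite dimension at least $2$ over a field $k\neq\F_2$. An irreducible subgroup of $\SL(V)$ generated by root subgroups is either $\SL(V)$ or the group $\Sp(V)$ of a nondegenerate alternating form.
\end{thm}

\begin{thm}[Hering \cite{Her85}; see {\cite[Appendix 1]{Lie87}}]\label{hering}
Let $V\neq0$ be a finite vector space over $\F_p$, and let $G\subset\GL_{\F_p}(V)$ be transitive on $V\setminus\{0\}$. Then one of the following holds.
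\begin{enumerate}
\item[(1)] $G\subset\Gamma\mathrm{L}_1(\F_{|V|})$.
\item[(2)] $V=(k')^m$ for a field $k'$ and some $m\geqslant2$, and $G$ has a normal subgroup $N$ equal to $\SL_m(k')$, to $\Sp_m(k')$, or, for $m=6$ and $p=2$, to $G_2(k')'\subset\Sp_6(k')$.
\item[(3)] $|V|=p^2$ or $|V|=2^4$.
\item[(4)] $|V|=3^4$, and $G$ has a normal subgroup $N$ equal to $2^{1+4}_-\subset\Sp_4(k')$ with $k'=\F_3$, or to $\SL_2(\F_5)\subset\SL_2(k')$ with $k'=\F_9$.
\item[(5)] $|V|=3^6$ and $G\cong\SL_2(\F_{13})$.
\end{enumerate}
In (2) and (4), $N$ is irreducible over $\F_p$ and $\mathrm{End}_{\F_p[N]}(V)=k'$.
\end{thm}

Case (3) collects the sporadic examples in these degrees. We do not need their structure.

\end{document}
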